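\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\vc}{\mathsf{vec}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}\ }

\title{Near-Linear Query Algorithms via Quantum-Oracle Matroids}
\author{Claude}
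\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matroid problems when the rank oracle can be queried in superposition. In this model we obtain near-linear query bounds for exact matroid intersection and union on arbitrary matroids. Our results are the following, where $n$ is the number of elements.

\paragraph{Matroid intersection and union.} With $\tO(n)$ quantum rank queries we compute the exact size of a largest common independent set, together with an optimal dual solution. The same number of queries gives a basis of the $k$-fold union for every $k$, and the base packing and covering numbers. To our knowledge, the best previous worst-case bound for each of these problems, classical or quantum, is $\tO(n^{3/2})$. A largest common independent set itself can be found with $\tO(n^{9/7})$ quantum queries.

\paragraph{Bases.} A basis of any matroid can be found with $O(\log^4 n)$ quantum rank queries. Classically, $\Omega(n/\log n)$ queries are necessary.

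\paragraph{A classical reduction.} The near-linear bounds come from a randomized classical algorithm that solves the dual of matroid intersection with $\tO(n)$ \emph{unweighted} basis computations.

\medskip\noindent We count queries only. Whether $\tO(n)$ classical queries suffice remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Matroid intersection and union generalize bipartite matching, disjoint spanning trees, colorful spanning trees, and many other problems. For matroids with $n$ elements and rank $r$, Chakrabarty, Lee, Sidford, Singla, and Wong \cite{CLSSW19} solve matroid intersection with $\tO(n\sqrt r)$ rank queries. Blikstad, Mukhopadhyay, Nanongkai, and Tu \cite{BMNT23} match this bound with a more restrictive \emph{dynamic} oracle, and solve the union of a constant number of matroids with $\tO(n+r\sqrt r)$ operations. They set near-linear complexity as the goal of this line of work. There has since been progress on approximation \cite{BT25,HK26} and on the weighted problem \cite{EN26}. However, we know of no published exact algorithm that makes $o(n^{3/2})$ rank queries when $r=\Theta(n)$.

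For bipartite matching, cutting planes do give near-linear query bounds \cite{BBEMN22}. That argument uses the fact that an edge, once found, stays available. In a general matroid one exchange can destroy many others. The known cutting-plane algorithms therefore compute a whole greedy basis in each step, and make $\tO(n^2)$ queries \cite{LSW15}.

\emph{Is there a natural way to access the rank function under which a near-linear number of queries suffices for all matroids?} We show that quantum access is one. The quantum setting is among the directions proposed in \cite{BMNT23}, there for cut queries.

\paragraph{Matroid Problems.} Matroid notation is recalled in Section~\ref{sec:prelim}.

\begin{definition}[Matroid intersection and union]\label{def:problems}
All matroids here have a common ground set $U$ of size $n$.
(I) For two matroids, let $\OPT$ be the largest size of a common independent set. By Edmonds' theorem, $\OPT=\min_{S\subseteq U}\big(\rank_1(S)+\rank_2(U\setminus S)\big)$. A set $S$ attaining the minimum is a \emph{dual optimum}.
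(II) The \emph{union} of $\cM_1,\dots,\cM_k$ is the matroid whose independent sets are the sets $S_1\cup\dots\cup S_k$ with $S_i$ independent in $\cM_i$. It is the \emph{$k$-fold union} if all $\cM_i$ are equal.
\end{definition}

\paragraph{Quantum Oracle.} We use the standard quantum query model.

\begin{definition}[Quantum-rank-oracle model]
A query applies the unitary $|S\rangle|j\rangle\mapsto|S\rangle|j+\rank(S)\bmod (n+1)\rangle$ or its inverse. Operations that do not depend on the input are free.
\end{definition}

\paragraph{Algorithms.} Our main result is the following. We write $\tO$ to hide polylogarithmic factors.

\begin{theorem}\label{thm:main}
With high probability:
(I) $\OPT$ and a dual optimum can be computed with $\tO(n)$ quantum rank queries.
(II) A basis of the $k$-fold union can be found with $\tO(n)$ quantum rank queries for every $k$, and a basis of the union of $k$ different matroids with $\tO(kn)$.
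(III) A largest common independent set can be found with $\tO(n^{9/7})$ quantum rank queries.
\end{theorem}

In part (II) the output is the set $S_1\cup\dots\cup S_k$, without its partition. Table~\ref{tab:results} lists some consequences. Parts (I) and (II) use quantum queries for only one purpose, which is to find bases.

\begin{theorem}\label{thm:basis}
There is a quantum algorithm that always returns a basis of a given matroid with at most $m$ elements, and makes $O(\log^4 m)$ rank queries with probability $1-m^{-c}$, for any fixed $c$.
\end{theorem}

This is an exponential speedup. A matroid made of loops and coloops can have any subset as its unique basis, and a classical answer carries $O(\log n)$ bits. So $\Omega(n/\log n)$ classical queries are needed.

\begin{table}[ht]
\centering\small
\caption{Worst-case rank-query bounds in terms of $n$. The classical algorithms for union, packing, and covering also output a partition into independent sets.}
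\label{tab:results}
\medskip
\begin{tabular}{l|l|l}
{\bf problem} & {\bf our bound (quantum)} & {\bf previous (classical)}\\\hline
basis & $O(\log^4 n)$ & $n$ (greedy)\\
intersection: size and dual optimum & $\tO(n)$ & $\tO(n^{3/2})$ \cite{CLSSW19}\\
intersection: optimal set & $\tO(n^{9/7})$ & $\tO(n^{3/2})$ \cite{CLSSW19}\\
basis of the $k$-fold union & $\tO(n)$ & $\tO(n^{3/2})$ \cite{BMNT23,Ter23}\\
base packing and covering numbers & $\tO(n)$ & $\tO(n^{3/2})$ \cite{BMNT23,Ter23}
\end{tabular}
\end{table}

\paragraph{Limitations.} We do not improve the classical bound, and our queries are not dynamic in the sense of \cite{BMNT23}. Between queries we evaluate integrals of explicit log-concave densities exactly, and we claim no running time. For finding the common independent set itself, we fall short of near-linear.

\paragraph{Related Work.} Earlier quantum algorithms for general matroids use independence queries and give polynomial speedups for problems such as connectedness \cite{HLL21,HFL23}. Approximate submodular minimization is studied in \cite{HRRS19}. Closest to Theorem~\ref{thm:basis} are two papers. Lee, Santha, and Zhang \cite{LSZ21} find a spanning forest of a graph with polylogarithmically many quantum cut queries. Jiang, Sun, Yao, Ye, Zhang, and Zhang \cite{JSYYZZ26} read the marginals of a submodular function from Boolean phase states, in order to maximize it.

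\subsection{Techniques}

\paragraph{Bases.} We estimate the influences of all elements at once by Fourier sampling \cite{BV97,AS07}, as \cite{JSYYZZ26} do for marginals, and we sample the ground set in the spirit of Karger \cite{Kar98}. Our contribution is a way to turn these rough estimates into an exactly independent set that captures a $1/O(\log m)$ fraction of the rank.

\paragraph{Intersection and Union.} We run continuous exponential weights \cite{Cov91,HAK07} on the Lov\'asz extension. Sampling the difference of two subgradients by binary search is an idea of \cite{CLSW17,ALS20}. Our contribution is to split this difference into \emph{blocks} that each cost $O(\log n)$ basis computations, and to show that one block per step gives inverse-polylogarithmic progress. Part (III) of Theorem~\ref{thm:main} is simpler. It combines Theorem~\ref{thm:basis} with the auction of Blikstad and Tu \cite{BT25} and the group testing algorithm of Belovs \cite{Bel15}.

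\subsection{Organization}
Section~\ref{sec:overview} is an overview and Section~\ref{sec:prelim} has preliminaries. We prove Theorem~\ref{thm:basis} in Section~\ref{sec:basis} and give the classical reduction in Section~\ref{sec:min}. Section~\ref{sec:apps} proves parts (I) and (II) of Theorem~\ref{thm:main}, and Section~\ref{sec:search} proves part (III). Section~\ref{sec:open} lists open problems.

\section{Technical Overview of Algorithms}\label{sec:overview}

\subsection{Finding a Basis}
Fix a set $R$. A few phase queries estimate, for all $u\in R$ at once, the probability that $u$ is spanned by a random subset of $R-u$ of density $p$. We take $p=1-1/k$ with $k=\Theta(\log m)$, and discard the elements for which this probability is large. The intersection of $k$ such random subsets still has constant density, but it spans a surviving element only with probability $2^{-k}$. So a constant fraction of the survivors is independent. Coloops of $R$ always survive, and a random $R$ of a suitable density has many coloops.

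\subsection{From Bases to Intersection}
\paragraph{Why Not Augmenting Paths.} A breadth-first search in the exchange graph needs spans, not bases. Spans remain expensive: in a matroid of rank one, identifying $k$ non-loops is group testing, which takes $\Theta(\sqrt k)$ quantum queries \cite{Bel15}. We therefore work with the dual problem. It has the form $\min_S \rank(E(S))-z(S)$ for a single matroid whose elements come in $n$ groups. Cutting planes solve it with $\tO(n)$ subgradients, but each subgradient is a greedy basis for $n$ distinct weights.

\paragraph{Blocks.} We keep a \emph{reference basis} $B$. Given a point $y\in[0,1]^n$, we can turn $B$ into a basis that is optimal for $y$ by divide and conquer. First make $B$ span the upper half of the groups in the order of $y$, then recurse in the two minors. Each node of this recursion changes the basis by one block. A single block can be computed by following a single path of the recursion. Moreover, blocks at the same depth can be switched on and off independently, and the result is always a basis.

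\paragraph{Noisy Blocks.} We keep a log-concave distribution on $[0,1]^n$, let $y$ be its mean, and charge a random block $g$ as a linear loss $\ip gx$. This works if the loss has small variance. If the variance is large, we charge a small multiple of the hinge $\max(0,\ip gx)$ instead. The hinge makes progress precisely because the variance is large. Independent switching shows that hinges cost little at the unknown optimum $S^*$. Their total is governed by the \emph{gap}, the amount by which the basis fails to span $E(S^*)$.

\paragraph{Improving the Reference.} The gap may initially be large, and we cannot measure it. However, the regret bound shows that the linear losses describe a random basis whose \emph{expected} gap at $S^*$ is smaller. We sample this basis and make it the new reference. After polylogarithmically many phases the gap would have to be negative, so the algorithm must have met a good set along the way. No primal solution is ever formed.

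\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $t_+=\max(t,0)$, $v(S)=\sum_{u\in S}v_u$, and $S+u$, $S-u$ for adding and removing an element. The set $R_p$ contains each element of $R$ independently with probability $p$.

\paragraph{Matroids.} We follow \cite{Sch03}. A set $S$ \emph{spans} $u$, written $u\in\spn(S)$, if $\rank(S+u)=\rank(S)$. An element $u\in R$ is a \emph{coloop of $R$} if $u\notin\spn(R-u)$. The contraction $\cM/A$ has rank function $\rank(A\cup S)-\rank(A)$, and $\cM|X$ is the restriction to $X$. A basis of $A$ together with a basis of $\cM/A$ is a basis of $\cM$. The dual of a matroid on $U$ has rank function $|S|+\rank(U\setminus S)-\rank(U)$. So a query to a minor or a dual costs $O(1)$ queries to $\cM$.

\paragraph{Log-Concave Distributions.} A linear function of a random vector with a log-concave density is again log-concave.

\begin{fact}[{\cite[Section 5]{LV07}}]\label{fact:lc}
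Let $X$ be a real log-concave random variable with standard deviation $\sigma>0$. Then $\Pr[X\ge\E X]\ge 1/e$, the density of $X$ is at most $1/\sigma$, and $\Pr[|X-\E X|>t\sigma]\le e^{1-t}$ for all $t\ge0$.
\end{fact}

\begin{lemma}\label{lem:lc}
Let $X$ be log-concave or constant, with standard deviation $\sigma$.
(i) If $\sigma\le1/2$, then $-\ln\E e^{-X}\ge\E X-6\sigma^2$.
(ii) If $\E X\ge0$ and $\sigma\ge s$ for some $s\in(0,1]$, then $-\ln\E e^{-X_+}\ge s/80$.
\end{lemma}
\begin{proof}
(i) The tail bound gives $\E|X-\E X|^k\le e\,k!\,\sigma^k$. Hence $\E e^{-(X-\E X)}\le1+e\sum_{k\ge2}\sigma^k\le1+6\sigma^2$.
(ii) We have $\Pr[X\ge\E X+\sigma/10]\ge1/e-1/10\ge1/4$. Hence $\E e^{-X_+}\le1-(1-e^{-s/10})/4\le1-s/80$.
\end{proof}

\section{Finding a Basis}\label{sec:basis}

In this section we prove Theorem~\ref{thm:basis}. Let $L=\lceil\log_2(2m)\rceil$, $k=5L$, and $p=1-1/k$. Note that $p^k\ge1/4$ and $4p(1-p)\ge2/k$. For $u\in R$ let
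\[\free_R(u)=\Pr\big[u\notin\spn\big((R-u)_p\big)\big].\]

\begin{lemma}[Fourier sampling]\label{lem:fourier}
With $O(1)$ quantum rank queries we can sample a set $Y\subseteq R$ such that $\Pr[u\in Y]=4p(1-p)\,\free_R(u)$ for every $u\in R$.
\end{lemma}
\begin{proof}
Let $Q$ be a one-qubit unitary with $Q|0\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$. Prepare $Q|0\rangle$ for each element of $R$, and multiply each basis state $|S\rangle$ by $(-1)^{\rank(S)}$. Apply $Q^{-1}$ to every qubit, measure, and let $Y$ be the set of ones.

Fix $u$. Operations on the other qubits do not affect the outcome of qubit $u$, so we may measure them in the standard basis right after the phase is applied. This yields a set $S$ distributed as $(R-u)_p$. Up to sign, it leaves qubit $u$ in the state $\sqrt{1-p}\,|0\rangle+(-1)^{b}\sqrt p\,|1\rangle$, where $b=\rank(S+u)-\rank(S)\in\{0,1\}$. The overlap with $Q|0\rangle$ is $1$ if $b=0$ and $1-2p$ if $b=1$. So we observe a one with probability $4p(1-p)\,b$.
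\end{proof}

\begin{lemma}[Many coloops]\label{lem:coloops}
Let $E$ be the ground set of a matroid of rank $\rho\ge1$, with $|E|\le m$. Choose $j\in\{1,\dots,L\}$ uniformly and let $R=E_{2^{-j}}$. The expected number of coloops of $R$ is at least $\rho/(2L)$.
\end{lemma}
\begin{proof}
Let $\varphi(t)=\E\,\rank(E_t)$. Then $\varphi'(t)=\sum_u\Pr[u\notin\spn((E-u)_t)]$, which is non-increasing in $t$. For $t\le1/2$, the expected number of coloops of $E_t$ is $t\varphi'(t)\ge\varphi(2t)-\varphi(t)$. Summing over $t=2^{-1},\dots,2^{-L}$ gives $\rho-\varphi(2^{-L})\ge\rho-1/2\ge\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
We repeat the following \emph{attempt} until a query shows that the current matroid has rank zero, and then return all contracted elements.
\begin{enumerate}[noitemsep]
\item Sample $R$ as in Lemma~\ref{lem:coloops}.
\item Draw $s=100k^2$ sets by Lemma~\ref{lem:fourier}. Let $G$ consist of the elements that lie in at least $3p(1-p)s$ of them.
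\item Let $J=G\cap S_1\cap\dots\cap S_k$, where the $S_i$ are independent copies of $R_p$.
\item Test with one query whether $J$ is independent. If it is, contract $J$.
\end{enumerate}
The output is always a basis. Consider an attempt that starts at rank $\rho\ge1$.

A coloop of $R$ has $\free_R(u)=1$, and $4p(1-p)s\ge200k$. So by Chernoff bounds, except with probability $m2^{-k}$, the set $G$ contains every coloop of $R$ and no element with $\free_R(u)\le1/2$. Fix such a $G$ and let $u\in G$. If $J-u$ spans $u$, then so does each of the $k$ independent random sets $S_i-u$. This has probability at most $2^{-k}$. Hence $J$ is independent except with probability $m2^{-k}$.

Unless one of these two failures occurs, we contract every coloop of $R$ that lies in $S_1\cap\dots\cap S_k$. The expected drop in rank is therefore at least
\[\frac14\cdot\frac{\rho}{2L}-m\cdot2m2^{-k}\ \ge\ \frac{\rho}{8L}-\frac1{16L}\ \ge\ \frac{\rho}{16L}.\]
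After $O(L^2)$ attempts the expected rank is at most $m^{-c}$, and Markov's inequality applies. Each attempt makes $O(L^2)$ queries.
\end{proof}

\section{Minimization via Bases}\label{sec:min}

This section is entirely classical. A \emph{basis call} takes disjoint sets $A$ and $X$ and returns a basis of $(\cM/A)|X$. The answer may be random, provided that its distribution depends only on $(A,X)$ and that different calls use independent randomness. One call also gives the rank of any set.

\begin{theorem}\label{thm:min}
Let $\cM$ be a matroid whose ground set $E$ is partitioned into $n\ge2$ groups $E(u)$, $u\in V$, and write $E(S)=\bigcup_{u\in S}E(u)$. Let $q\ge1$ and $m>\max\{n,|E|,q\}$ be integers, and let $z\in[0,m]^V$ be a vector of multiples of $1/q$. A minimizer of
\[f(S)=\rank(E(S))-z(S),\qquad S\subseteq V,\]
can be found with probability $1-m^{-c}$, for any fixed $c$, using $n\cdot\polylog(m)$ basis calls.
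\end{theorem}

Fix a multiple $\lambda\in[-m^2,0]$ of $1/q$. A \emph{hit} is a set $S$ with $f(S)<\lambda$. Our task is to find a hit when one exists. The empty set is not a hit, and we check $V$ with one call. So we may assume that $V$ is not a hit, and that some hit $S^*$ exists. We fix $S^*$ for the analysis only. For a basis $B$ let
\[\gap_B(S)=\rank(E(S))-|B\cap E(S)|\ge0,\qquad\Gamma(B)=\gap_B(S^*)+1/q.\]
Let $D=\lceil\log_2n\rceil$, $K=D+1$, and $\beta=1/(2K)$.

\begin{lemma}[One phase]\label{lem:phase}
Given a basis $B$ and a number $\Delta\in[1/(10q),m]$, the procedure $\textsc{Phase}(B,\Delta)$ returns either a hit or a basis $B'$. Let $\Gamma'=0$ in the first case and $\Gamma'=\Gamma(B')$ in the second. Then
\[\E\,\Gamma'\le\frac{(1-3\beta/4)\,\Gamma(B)+\beta\Delta/8}{1-\beta/4},\]
and the expected number of basis calls is at most $(1+\Gamma(B)/\Delta)\cdot n\cdot\polylog(m)$.
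\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Start with any basis $B$ and with $\Delta=m\ge\Gamma(B)$. While $\Delta\ge1/(10q)$ and no hit has been found, run $\textsc{Phase}(B,\Delta)$, replace $B$ by the output, and multiply $\Delta$ by $1-3\beta/8$. Set $\Gamma=0$ once a hit is found. The invariant $\E\,\Gamma\le\Delta$ is preserved, because $1-5\beta/8\le(1-\beta/4)(1-3\beta/8)$.

At the end $\E\,\Gamma<1/(10q)$, while $\Gamma\ge1/q$ if no hit was found. So we find a hit with probability at least $9/10$. There are $O(K\log m)$ phases, and by the invariant each makes $n\cdot\polylog(m)$ calls in expectation. We abort after ten times the bound on the expected total, which leaves success probability at least $4/5$.

A reported hit is always genuine. We repeat $O(\log m)$ times for each $\lambda$, and binary search over $\lambda$. This suffices because $\min f$ is a multiple of $1/q$ in $[-m^2,0]$. If there is no hit for $\lambda=0$, we return $\emptyset$.
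\end{proof}

It remains to prove Lemma~\ref{lem:phase}. For $X\subseteq E$ let $\vc(X)\in\mathbb Z^V$ have entries $|X\cap E(u)|$. Put $c=\vc(B)-z$ from now on, so that
\begin{equation}\label{eq:split}
f(S)=c(S)+\gap_B(S).
\end{equation}

\subsection{Exchange Trees}

Let $y\in[0,1]^V$. Number the groups so that $y_1\ge\dots\ge y_n$, breaking ties by a fixed rule. Let $T_i$ consist of the first $i$ groups. If $g(V)=0$, summation by parts gives
\begin{equation}\label{eq:parts}
\ip gy=\sum_{i=1}^{n-1}(y_i-y_{i+1})\,g(T_i).
\end{equation}

We arrange the indices $1,\dots,n-1$ as the nodes of a binary search tree. Each pair $(a,b)$ with $b-a\ge2$ that arises gives the node $j=\lfloor(a+b)/2\rfloor$ and the two pairs $(a,j)$ and $(j,b)$. We start from $(0,n)$. Depths range over $0,\dots,D-1$. A node counts as its own ancestor, and a set of nodes is \emph{rooted} if it is closed under taking ancestors.

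Let $\cM_{a,b}=(\cM|E(T_b))/E(T_a)$. The node $j$ with pair $(a,b)$ receives a basis $C$ of $\cM_{a,b}$, and the root receives $B$. With two basis calls, the node computes
\begin{itemize}[noitemsep]
\item a basis $C^+$ of $\cM_{a,j}$ that contains $C\cap E(T_j)$, and
\item a basis $C^-$ of $\cM_{j,b}$ that is contained in $C\setminus E(T_j)$.
\end{itemize}
The second exists because $C\setminus E(T_j)$ spans $\cM_{j,b}$. The node passes $C^+$ and $C^-$ to its two children. Its \emph{block} is
\[g_j=\vc(C^+\cup C^-)-\vc(C).\]
We call the result an \emph{exchange tree} for $(B,y)$. The blocks on one path from the root cost at most $2D$ calls, and the whole tree costs fewer than $2n$.

\begin{lemma}\label{lem:tree}
Every block satisfies $g_j(V)=0$ and $\ip{g_j}y\ge0$. For every rooted set $A$, the tree yields a basis $B_A$ of $\cM$ with $\vc(B_A)=\vc(B)+\sum_{j\in A}g_j$. Moreover,
\[\sum_{j\in A}\ip{g_j}y\ \ge\ \sum_{i\in A}(y_i-y_{i+1})\,\gap_B(T_i).\]
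\end{lemma}
\begin{proof}
Both $C$ and $C^+\cup C^-$ are bases of $\cM_{a,b}$, so $g_j(V)=0$. The block is non-negative on $T_j$ and non-positive elsewhere. Hence $g_j(T_i)\ge0$ for all $i$, and $\ip{g_j}y\ge0$ by \eqref{eq:parts}.

Obtain $B_A$ from $B$ by replacing $C$ with $C^+\cup C^-$ at the nodes of $A$, from the top down. By induction, $B_A$ is the union of one basis of $\cM_{a,b}$ for each pair $a<b$ of consecutive members of $A\cup\{0,n\}$. So $B_A$ is a basis of $\cM$, and it contains a basis of $E(T_i)$ for each $i\in A$. Thus $g=\sum_{j\in A}g_j$ has $g(T_i)=\gap_B(T_i)$ for $i\in A$, and $g(T_i)\ge0$ for all other $i$. Now apply \eqref{eq:parts}.
\end{proof}

\paragraph{Sampling Weights.} By \eqref{eq:split}, a set $T_i$ that is not a hit has gap at least $(\lambda-c(T_i))_+$. We know this quantity without any call, so we sample according to it. Let $\delta=1/(8nq)$ and define
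\[w_i=(y_i-y_{i+1})\,\big(\lambda-c(T_i)\big)_++\delta,\qquad N(y)=\sum_{i=1}^{n-1}w_i.\]
Then
\begin{equation}\label{eq:need}
w_i-\delta\le(y_i-y_{i+1})\,\gap_B(T_i)\qquad\text{whenever $T_i$ is not a hit.}
\end{equation}
The sets $\emptyset$ and $V$ have gap zero and are not hits, so $c(\emptyset)\ge\lambda$ and $c(V)\ge\lambda$. Therefore
\[N(y)=(n-1)\delta+\int_0^1\big(\lambda-c(\{u:y_u>\theta\})\big)_+\,d\theta.\]
This shows that $N$ is continuous, that $N(y)=O(m^2)$, and that
\begin{equation}\label{eq:lin}
\ip cy-\lambda\ge-N(y).
\end{equation}
Let $\omega_j$ be the sum of the $w_i$ over the subtree of $j$. Define
\[p_j=\frac{\omega_j}{D\,N(y)},\qquad a_j=\frac{D-\depth(j)}K\in[1/K,1].\]

\subsection{The Phase Algorithm}

Let $C_0$ be a sufficiently large absolute constant, and set
\[\gamma=\frac\beta{4K},\qquad\varepsilon=\frac\gamma{2000K},\qquad\kappa=\frac{\gamma\varepsilon}{80},\qquad R=C_0\,n\ln m,\qquad W=\frac{8R}{\beta\Delta}.\]
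For a convex function $\Phi$ on $[0,1]^V$, let $\mu[\Phi]$ be the log-concave distribution with density proportional to $e^{-\Phi}$.

Suppose we are given an exchange tree, a distribution $\mu$, and a step size $\eta>0$. Let $\sigma_j$ be the standard deviation of $\ip{g_j}x$ for $x\sim\mu$. Call node $j$ \emph{noisy} if $\eta\sigma_j/p_j>\varepsilon$. Define
\begin{itemize}[noitemsep]
\item $A$, the set of nodes that have no noisy ancestor;
\item $H$, the set of noisy nodes that have no noisy proper ancestor;
\item $A_d=\{j\in A:\depth(j)<d\}$, for $d=0,\dots,D$.
\end{itemize}
The sets $A$ and $A_d$ are rooted. Whether $j$ lies in $A$, in $H$, or in neither is determined by the path from the root to $j$. Every node outside $A$ lies in the subtree of exactly one node of $H$, so
\begin{equation}\label{eq:mass}
N(y)=\sum_{i\in A}w_i+\sum_{j\in H}\omega_j.
\end{equation}

\paragraph{Procedure $\textsc{Phase}(B,\Delta)$.} Start with $\Phi=0$. Repeat the following \emph{step} until the step sizes $\eta$ sum to $W$.
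\begin{enumerate}
\item Let $W'$ be $W$ minus the sum of the earlier step sizes. Let $y^s$ be the mean of the distribution $\mu[\Phi+s\beta(\ip cx-\lambda)]$. Let $\eta$ be the least $s\in(0,W']$ with $s\,N(y^s)=\kappa$, and let $\eta=W'$ if there is none. Add $\eta\beta(\ip cx-\lambda)$ to $\Phi$. Set $\mu=\mu[\Phi]$ and $y=y^\eta$.
\item Draw a node $i$ with probability $w_i/N(y)$, and draw $d\in\{0,\dots,D-1\}$ uniformly. If $i$ has an ancestor $j$ at depth $d$, compute a fresh exchange tree for $(B,y)$ along the path to $j$, and add to $\Phi$ the function
\[\frac{\eta\,a_j}{p_j}\,\ip{g_j}x\quad\text{if }j\in A,\qquad\qquad\frac{\eta\,\gamma}{p_j}\,\ip{g_j}x_+\quad\text{if }j\in H.\]
In all other cases add nothing.
\item Evaluate $f(T_i)$. If $T_i$ is a hit, return it.
\end{enumerate}
If no hit was returned, choose one of the steps, each with probability $\eta/W$. Build a fresh complete exchange tree with the $y$, $\mu$, and $\eta$ of that step. Draw $d\in\{0,\dots,D\}$ uniformly, and return $B'=B_{A_d}$.

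\medskip
The function $\Phi$ stays convex. By continuity, $\eta N(y)\le\kappa$ in every step, with equality in all steps except possibly the last. Since $N(y)=O(m^2)$, the number of steps has a deterministic upper bound. In item 2, node $j$ is chosen with probability exactly $p_j$. For the analysis we may draw the whole tree first, independently of $i$ and $d$.

\subsection{Analysis}

Let $x^*$ be the indicator vector of $S^*$, let $\Gamma_0=\Gamma(B)$, and let
\[\Psi=-\ln\int_{[0,1]^V}e^{-\Phi(x)}\,dx.\]
Initially $\Psi=\Phi(x^*)=0$. Adding a function $\ell$ to $\Phi$ increases $\Psi$ by $-\ln\E_{x\sim\mu[\Phi]}e^{-\ell(x)}$. We show that $\Psi$ grows, that $\Phi(x^*)$ grows little, and that $\Psi$ cannot be much larger than $\Phi(x^*)$.

In the next two claims we condition on the history before a step. This fixes its $\eta$, $y$, and $\mu$. Write $N=N(y)$, and let $h$ be the probability that the step returns a hit.

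\begin{claim}\label{clm:psi}
The expected increase of $\Psi$ in a step is at least
\[\frac{\eta N}{2K}-\frac\kappa{4K}-\frac{\kappa h}K-\frac{\beta\eta\,\Gamma_0}4.\]
\end{claim}
\begin{proof}
Let $\psi(s)$ be the increase of $\Psi$ caused by adding $s\beta(\ip cx-\lambda)$ in item 1. The function $\psi$ is concave, $\psi(0)=0$, and $\psi'(s)=\beta(\ip c{y^s}-\lambda)$. By \eqref{eq:lin}, item 1 thus increases $\Psi$ by
\[\psi(\eta)\ge\eta\,\psi'(\eta)\ge-\beta\eta N=-\eta N/(2K).\]

For item 2, fix the tree. If the chosen node $j$ is in $A$, the added function has standard deviation at most $\varepsilon$. By Lemma~\ref{lem:lc}(i), the increase is at least $(\eta a_j/p_j)\ip{g_j}y-6\varepsilon^2$. If $j\in H$, then $(\eta\gamma/p_j)\ip{g_j}x$ has non-negative mean and standard deviation more than $\gamma\varepsilon$. By Lemma~\ref{lem:lc}(ii), the increase is at least $\kappa$. Since $a_j\ge1/K$ and $\ip{g_j}y\ge0$, the expected increase is at least
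\[\frac\eta K\sum_{j\in A}\ip{g_j}y+\frac\kappa{DN}\sum_{j\in H}\omega_j-6\varepsilon^2.\]
The nodes $i$ for which $T_i$ is a hit have total weight $hN$. So Lemma~\ref{lem:tree} and \eqref{eq:need} give
\[\sum_{j\in A}\ip{g_j}y\ge\sum_{i\in A}w_i-hN-n\delta.\]
Also $\kappa/(DN)\ge\eta/K$. By \eqref{eq:mass}, item 2 therefore contributes at least $(\eta/K)(N-hN-n\delta)-6\varepsilon^2$. To finish, use $\eta N\le\kappa$, $6\varepsilon^2\le\kappa/(4K)$, and $n\delta/K=\beta/(4q)\le\beta\Gamma_0/4$.
\end{proof}

For a fixed tree let $\Gamma_{\rm mix}=\frac1K\sum_{d=0}^D\Gamma(B_{A_d})$, and let $\bar\Gamma$ be its expectation over the tree. Thus $\bar\Gamma$ is the expected value of $\Gamma(B')$ if this step is the one chosen for the output.

\begin{claim}\label{clm:phi}
The expected increase of $\Phi(x^*)$ in a step is at most $\eta\big((1-\beta)\Gamma_0-(1-\beta/4)\bar\Gamma\big)$.
\end{claim}
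\begin{proof}
Fix the tree. The expected increase is
\[\eta\Big(\beta\,(c(S^*)-\lambda)+\sum_{j\in A}a_j\,g_j(S^*)+\gamma\sum_{j\in H}g_j(S^*)_+\Big).\]
We bound the three terms in turn. Since $f(S^*)\le\lambda-1/q$, equation \eqref{eq:split} gives $c(S^*)-\lambda\le-\Gamma_0$.

A node $j\in A$ lies in $A_d$ for an $a_j$ fraction of the values $d\in\{0,\dots,D\}$. Hence the first sum equals $\Gamma_0-\Gamma_{\rm mix}$.

For the last sum, let $H_d$ consist of the nodes $j\in H$ of depth $d$ with $g_j(S^*)>0$. Their parents lie in $A_d$, so $A_d\cup H_d$ is rooted. The basis $B_{A_d\cup H_d}$ has non-negative gap at $S^*$, which means that
\[\sum_{j\in H_d}g_j(S^*)\le\gap_{B_{A_d}}(S^*).\]
Summing over $d$ bounds the last sum by $K\Gamma_{\rm mix}$. Finally, $\gamma K=\beta/4$, and we average over the tree.
\end{proof}

\begin{claim}\label{clm:vol}
At all times, $\Psi\le\Phi(x^*)+R-1$.
\end{claim}
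\begin{proof}
We have $\|c\|_1\le m^2$, $\|g_j\|_1\le m$, and $1/p_j\le DN/\delta\le m^{O(1)}$. The step sizes sum to at most $W\le C_0m^{O(1)}$. So any two values of $\Phi$ on the cube differ by at most some $\Lambda$ with $1\le\Lambda\le C_0m^{O(1)}$. By convexity, $\Phi\le\Phi(x^*)+1$ on the set $(1-1/\Lambda)\,x^*+[0,1]^V/\Lambda$. This set lies in the cube and has volume $\Lambda^{-n}$. Hence $\Psi\le\Phi(x^*)+1+n\ln\Lambda$, and $n\ln\Lambda+2\le R$ when $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $\tau$ be the number of steps, and use the subscript $t$ for the quantities of step $t$. Since $\tau$ is a bounded stopping time, we may sum the conditional expectations in Claims~\ref{clm:psi} and~\ref{clm:phi}. At most one step returns a hit, so $\E\sum_th_t\le1$. All steps but the last have $\eta_tN_t=\kappa$, and $3\kappa/(2K)\le1$. So at the end of the phase
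\begin{align*}
\E\,\Psi&\ge\frac\kappa{4K}\,\E\,\tau-1-\frac{\beta\Gamma_0}4\,\E\sum_t\eta_t,\\
\E\,\Phi(x^*)&\le(1-\beta)\,\Gamma_0\,\E\sum_t\eta_t-(1-\beta/4)\,\E\sum_t\eta_t\bar\Gamma_t.
\end{align*}
Combining these with Claim~\ref{clm:vol} and $\sum_t\eta_t\le W$ gives
\begin{equation}\label{eq:final}
\frac\kappa{4K}\,\E\,\tau+(1-\beta/4)\,\E\sum_t\eta_t\bar\Gamma_t\ \le\ (1-3\beta/4)\,\Gamma_0W+R.
\end{equation}
Both terms on the left are non-negative.

Condition on all the steps. If there was no hit, then $\Gamma'$ has expectation $\sum_t\eta_t\bar\Gamma_t/W$, because the last tree is fresh. If there was a hit, then $\Gamma'=0$. Hence $\E\,\Gamma'\le\E\sum_t\eta_t\bar\Gamma_t/W$. The first bound of the lemma now follows from \eqref{eq:final} and $R/W=\beta\Delta/8$.

Inequality \eqref{eq:final} also gives $\E\,\tau\le(4KR/\kappa)(1+16K\Gamma_0/\Delta)$, where $1/\kappa=O(K^5)$. Each step makes at most $2D+1$ calls, and the output takes fewer than $2n$. This proves the second bound.
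\end{proof}

\section{Matroid Intersection and Union}\label{sec:apps}

We implement each basis call by Theorem~\ref{thm:basis}. The calls are independent, and their answers are always correct. With high probability none of them exceeds $O(\log^4m)$ queries. So Theorem~\ref{thm:min} uses $n\cdot\polylog(m)$ quantum rank queries to $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
Let $\cM$ be the direct sum of $\cM_1$ and the dual of $\cM_2$, on two copies of $U$. Let the group of $u\in U$ consist of its two copies, and let $z$ be the all-ones vector. Then
\[f(S)=\rank_1(S)+\rank_2(U\setminus S)-\rank_2(U).\]
So a minimizer of $f$ is a dual optimum, and it determines $\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II)]
By the matroid union theorem \cite[Chapter 42]{Sch03} and monotonicity, the rank of $X\subseteq U$ in the union is
\[|X|+\min_{S\subseteq U}\Big(\sum_{i=1}^k\rank_i(S)-|S\cap X|\Big).\]
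For different matroids, apply Theorem~\ref{thm:min} to their direct sum. Each group has $k$ copies of one element, and $z$ is the indicator vector of $X$. A query to the direct sum costs $O(k)$ queries, for a total of $\tO(kn)$. For the $k$-fold union we may assume $k\le n$. We use the matroid itself, singleton groups, $q=k$, and the indicator vector of $X$ divided by $k$. This costs $\tO(n)$ queries.

We now have an algorithm that computes the rank of any $X$ in the union with inverse-polynomial error. Run it coherently, controlled on $X$, then use its answer and uncompute. This implements the quantum rank oracle of the union with inverse-polynomial error \cite{BBBV97}. Theorem~\ref{thm:basis} finds a basis of the union with polylogarithmically many such queries.
\end{proof}

\paragraph{Packing, Covering, and Separation.} A matroid of rank $r\ge1$ has $k$ disjoint bases exactly when its $k$-fold union has rank $kr$. It is covered by $k$ independent sets exactly when this rank is $n$. Binary search over $k$ thus gives the packing and covering numbers with $\tO(n)$ queries. Similarly, let $z\in[0,1]^U$ be a vector of multiples of $1/q$. Theorem~\ref{thm:min} with singleton groups decides whether $z$ lies in the independence polytope, and otherwise finds a most violated rank inequality. This takes $n\cdot\polylog(nq)$ quantum queries.

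\section{Finding a Largest Common Independent Set}\label{sec:search}

In this section we prove Theorem~\ref{thm:main}(III). We compute an approximate solution and finish with augmenting paths.

\begin{lemma}\label{lem:auction}
For every integer $h\ge2$, a common independent set of size at least $\OPT-3n/h$ can be found with $O(h^3)$ basis calls.
\end{lemma}

\begin{lemma}\label{lem:path}
Let $S$ be a common independent set of size $\OPT-k$. If $k\ge1$, a larger one can be found with $\tO(n/\sqrt k)$ quantum rank queries. If $k=0$, this is detected with $\tO(n)$ queries. Both hold with high probability, and $k$ need not be known.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(III)]
Apply Lemma~\ref{lem:auction} using Theorem~\ref{thm:basis}, and then Lemma~\ref{lem:path} repeatedly. The number of queries is
\[\tO\Big(h^3+n+\sum_{1\le k\le3n/h}\frac n{\sqrt k}\Big)=\tO\big(h^3+n+n\sqrt{n/h}\big).\]
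This is $\tO(n^{9/7})$ for $h=\lceil n^{3/7}\rceil$.
\end{proof}

\subsection{Approximation}
The algorithm is the batch auction of \cite{BT25}. We include a proof in order to count unweighted basis calls.

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
We keep integer weights $a,b$ on $U$, initially zero, and maximum-weight bases $S_1$ of $\cM_1$ for $a$ and $S_2$ of $\cM_2$ for $b$. In each round let $X=\{u\in S_1\setminus S_2:b_u<h\}$. If $|X|\le n/h$, return $S_1\cap S_2$. Otherwise, for each $u\in X$, increase $b_u$ by one if $a_u+b_u=0$, and decrease $a_u$ by one if not. Then recompute both bases greedily, preferring the old basis among elements of equal weight.

We always have $a_u+b_u\in\{0,1\}$, $0\le b_u\le h$, and $-h\le a_u\le0$. Each element is updated at most $2h$ times, so there are at most $2h^2$ rounds with updates. Each greedy computation takes $O(h)$ basis calls, two for each weight value.

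An element $u\notin S_2$ with unchanged $b_u$ stays outside $S_2$. Indeed, it is spanned by old basis elements of weight at least $b_u$, and these are considered before it. An element $u\in S_1$ with unchanged $a_u$ stays in $S_1$. Indeed, all other elements considered before or together with it lie in the span of the old $S_1-u$. So an element that newly enters $S_2\setminus S_1$ must lie in $X\subseteq S_1\setminus S_2$, and both of its weights must change in one round. This is impossible. Hence the elements of $S_2\setminus S_1$ have never been in $X$, and they have $b_u=0$.

At the end, choose $j\in\{1,\dots,h-1\}$ such that at most $n/(h-1)$ elements have $b_u=j$. The sets $P=\{u:a_u\ge1-j\}$ and $Q=\{u:b_u\ge j\}$ cover $U$, and they overlap only in elements with $b_u=j$. Since the bases have maximum weight,
\[\OPT\le\rank_1(P)+\rank_2(Q)=|S_1\cap P|+|S_2\cap Q|.\]
We have $S_2\cap Q\subseteq S_1\cap S_2$. An element of $(S_1\cap P)\setminus S_2$ has $b_u\le j<h$, so it lies in $X$. Therefore $\OPT\le|S_1\cap S_2|+|X|+n/(h-1)\le|S_1\cap S_2|+3n/h$.
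\end{proof}

\subsection{Augmenting Paths}
Let $\cI_i$ be the family of independent sets of $\cM_i$. For $x\in S$ and $y\notin S$, the \emph{exchange graph} has the edge $x\to y$ if $S-x+y\in\cI_1$, and the edge $y\to x$ if $S-x+y\in\cI_2$. It also has $s\to y$ if $S+y\in\cI_1$, and $y\to t$ if $S+y\in\cI_2$. We use two known results.

\begin{fact}[\cite{Cun86}]\label{fact:cun}
Let $|S|=\OPT-k$. If $k=0$, there is no $(s,t)$-path. If $k\ge1$, a shortest $(s,t)$-path has $O(n/k)$ vertices, and flipping its elements gives a common independent set of size $|S|+1$.
\end{fact}

\begin{fact}[\cite{Bel15}]\label{fact:belovs}
Let $Z$ be a hidden set of size at most $b$. Given an oracle that tells whether a set meets $Z$, we can learn $Z$ with bounded error using $O(\sqrt b)$ quantum queries.
\end{fact}

If $|Z|$ is unknown, try $b=1,2,4,\dots$. For each $b$ take the most frequent output of $O(\log n)$ runs, and accept it if it has size at most $b$ and its complement misses $Z$. No output is accepted while $b<|Z|$. So we learn $Z$ with high probability using $\tO(1+\sqrt{|Z|})$ queries.

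\begin{proof}[Proof of Lemma~\ref{lem:path}]
We learn the distance layers from $s$ one at a time. In each case below, one rank query tells whether a set $Y$ of unvisited elements meets the next layer.
\begin{itemize}
\item A set $Y\subseteq U\setminus S$ meets the first layer if and only if $\rank_1(S\cup Y)>|S|$.
\item Suppose the current layer is $X\subseteq U\setminus S$. It has an edge to $t$ if and only if $\rank_2(S\cup X)>|S|$, and then we stop. Otherwise, $Y\subseteq S$ meets the next layer if and only if $\rank_2((S\setminus Y)\cup X)>|S\setminus Y|$.
\item Suppose the current layer is $X\subseteq S$. Then $Y\subseteq U\setminus S$ meets the next layer if and only if $\rank_1((S\setminus X)\cup Y)>|S\setminus X|$.
\end{itemize}
By Cauchy--Schwarz, learning $\ell\le n+1$ disjoint layers takes $\tO(\sqrt{n\ell})$ queries. If we reach $t$, we recover a shortest path backwards. Each predecessor is found by binary search over subsets of its layer, using the same tests, for $O(\ell\log n)$ queries in total. If $k\ge1$, then $\ell=O(n/k)$ by Fact~\ref{fact:cun}. If $k=0$, we meet an empty layer after at most $n+1$ layers.
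\end{proof}

\section{Open Problems}\label{sec:open}

The main question is still whether $\tO(n)$ classical rank queries, or dynamic ones, suffice. A direct classical implementation of Theorem~\ref{thm:min} pays for every element of every block, and this gives no improvement. Sampling a few elements of a block does not help directly, because the bound on the hinges in Claim~\ref{clm:phi} needs whole blocks. We list three further questions.
\begin{itemize}
\item \textbf{Primal Solutions.} Can a largest common independent set be found with $\tO(n)$ quantum queries? By the isolation lemma, it would suffice to compute the optimal value of weighted matroid intersection, in a form that also yields a unique optimum.
\item \textbf{Sublinear Bounds.} We have no matching quantum lower bound. Can $\OPT$ be computed with $n^{1-\Omega(1)}$ quantum queries?
\item \textbf{Submodular Functions.} Lemma~\ref{lem:fourier} uses that marginals are $0$ or $1$. Can every integer-valued submodular function with polynomially bounded values be minimized with $\tO(n)$ quantum queries?
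\end{itemize}

\end{document}
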